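\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathrm{g}}
\newcommand{\HAR}{H^{\mathrm{AR}}}
\newcommand{\dAR}{d_{\mathrm{AR}}}
\newcommand{\dSB}{d_{\mathrm{SB}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the Distance of the Rabi Model \\ from Spontaneously Broken SUSY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The renormalized Rabi Hamiltonian is known to tend, in the norm resolvent sense, to a Hamiltonian with spontaneously broken supersymmetry (SUSY) as its coupling strength $\g$ grows. We prove that the whole spectrum converges uniformly, and we find the sharp rate. For every coupling and every atomic frequency $2\Delta$, the operator-norm distance from the Hamiltonians with broken SUSY is comparable to $\min\{1,\Delta,\Delta\g^{-2/3}\}$. For fixed $\Delta$ it is asymptotic to $(0.425\ldots)\Delta\g^{-2/3}$. We also determine the tunneling splitting of every doublet below the barrier. Our main tool is an exact quantization rule given by one scalar differential equation.
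\end{abstract}

\section{Introduction}
\label{sec:intro}

In supersymmetric quantum mechanics (SUSYQM) \cite{Witten} the states of positive energy come in pairs, and supersymmetry (SUSY) is spontaneously broken when no state has zero energy. Broken SUSY is therefore a property of the entire spectrum. We study it for the Rabi model, which couples a $2$-level atom to one mode of light. Circuit quantum electrodynamics now reaches couplings beyond the mode frequency \cite{Yoshihara}, and SUSY breaking in this model has been simulated with a trapped ion \cite{Cai}.

Hirokawa \cite{H11} observed that the resonant Rabi Hamiltonian has $N=2$ SUSY at $\g=0$. He showed that, after a unitary transformation and an energy renormalization, it converges in the strong resolvent sense as $\g\to\infty$ to a Hamiltonian with broken SUSY. This was later improved to norm resolvent convergence and extended to related models \cite{H15,HMS17,H18,DM20,HHL25}; see Ref.\cite{H26} for a recent account. The spectral zeta function converges as well \cite{RW24,HS25}. These results control each fixed level. They leave room for splittings of order one at levels whose index grows with $\g$, since the resolvent hardly sees such levels.

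In the opposite regime, Boutet de Monvel and Zielinski \cite{BZ21} found the asymptotics of high levels at fixed $\g$, with a remainder whose constant depends on $\g$. The adiabatic approximation \cite{FKU96,Irish05} proposes a formula for all levels, but we know of no earlier error bound for it that is uniform in the level and vanishes as $\g\to\infty$. The recent exact results of Batchelor and Li \cite{BL26} on Braak's conjecture \cite{Braak11} concern the ordering of the levels and their number in intervals.

In this paper we treat all levels at once. We will show that the Rabi Hamiltonian approaches broken SUSY in the operator norm, and we will determine the distance up to absolute constants for all values of the parameters. The rate is $\g^{-2/3}$. It is set by the levels with index near $\g^{2}$, although the lowest doublet closes like $e^{-2\g^{2}}$. The main result is statement [I] in \S\ref{sec:distance}. Statements [II]--[V] give the quantization rule, the energy levels and the eigenstates. Their proofs are in the appendices.

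\section{Distance from Broken SUSY in Rabi Model}
\label{sec:distance}

In this section we introduce two distances and state the main result.

Let $a$ and $a^{\dagger}$ be the photon annihilation and creation operators, and let $\sigma_{x},\sigma_{y},\sigma_{z}$ be the Pauli matrices. The Rabi Hamiltonian is
$$
H_{\mathrm{Rabi}}:=\frac{\hbar\omega_{\mathrm{a}}}{2}\sigma_{z}
+\hbar\omega_{\mathrm{c}}\Bigl(a^{\dagger}a+\frac12\Bigr)
+\hbar\g(a+a^{\dagger})\sigma_{x}.
$$
We take $\hbar=\omega_{\mathrm{c}}=1$, assume $\g>0$, and set
$$
\Delta:=\omega_{\mathrm{a}}/2>0,\qquad \eta:=\Delta\g^{-2/3}.
$$
The resonant case of Ref.\cite{H11} is $\Delta=1/2$. We work with
$$
H:=H_{\mathrm{Rabi}}+\g^{2}=\HAR+\Delta\sigma_{z},\qquad
\HAR:=(a^{\dagger}+\g\sigma_{x})(a+\g\sigma_{x})+\tfrac12 .
$$
Here $\HAR$ is the asymptotically renormalized (AR) Hamiltonian of Ref.\cite{H11}. Its eigenvalues are $n+1/2$, $n=0,1,\dots$, each $2$-fold degenerate. Note that $\|H-\HAR\|=\Delta$ for every $\g$.

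The parity $\Pi:=\sigma_{z}P$, where $P:=(-1)^{a^{\dagger}a}$, commutes with $H$. In the sector $\Pi=\pm1$ the photon number determines the spin. The sector is thus a copy of the Fock space, on which $H$ acts as
\begin{equation}
K_{\delta}:=(a^{\dagger}+\g)(a+\g)+\tfrac12+\delta P
\label{eq:K}
\end{equation}
with $\delta=\pm\Delta$. For every real $\delta$ this is a real Jacobi matrix with non-zero off-diagonal entries and compact resolvent. So its eigenvalues $\lambda_{0}(\delta)<\lambda_{1}(\delta)<\cdots$ are simple. The eigenvectors of $K_{0}$ are $e_{n}:=e^{-\g(a^{\dagger}-a)}|n\rangle$, and the min-max principle gives
\begin{equation}
\lambda_{n}(0)=n+\tfrac12,\qquad
|\lambda_{n}(\delta)-\lambda_{n}(\delta')|\le|\delta-\delta'|.
\label{eq:weyl}
\end{equation}
We write $\lambda_{n}^{\pm}:=\lambda_{n}(\pm\Delta)$. The energies of $H_{\mathrm{Rabi}}$ are $\lambda_{n}^{\pm}-\g^{2}$.

We say that a Hamiltonian $H'$ has \textit{broken SUSY} if there are self-adjoint supercharges $Q_{1},Q_{2}$, a self-adjoint unitary grading $N_{\mathrm{F}}$, and a real constant $E$ such that
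$$
\{Q_{j},Q_{k}\}=\delta_{jk}(H'-E),\qquad
\{Q_{j},N_{\mathrm{F}}\}=0,\qquad \ker(H'-E)=\{0\}.
$$
The Hamiltonian $\HAR$ is an example with $E=0$ \cite{H11}. We define
\begin{align*}
\dAR&:=\inf\{\|W^{*}HW-\HAR\| : W\text{ is unitary}\},\\
\dSB&:=\inf\{\|B\| : B=B^{*}\text{ is bounded and }H+B\text{ has broken SUSY}\}.
\end{align*}
The first distance compares $H$ with the known limit. The second compares it with all Hamiltonians with broken SUSY.

\medskip
[I] \textit{For all $\g>0$ and $\Delta>0$ both infima are attained, and
\begin{equation}
\dAR=\sup_{n,\pm}\bigl|\lambda_{n}^{\pm}-n-\tfrac12\bigr|,\qquad
\dSB=\tfrac12\sup_{n}|\lambda_{n}^{+}-\lambda_{n}^{-}|.
\label{eq:dist}
\end{equation}
They satisfy
\begin{equation}
\dSB\le\dAR\le\frac{6\eta+8\eta^{2}}{\pi},
\label{eq:upper}
\end{equation}
and there is an absolute constant $c>0$ such that
\begin{equation}
c\min\{1,\Delta,\eta\}\le\dSB\le5\min\{1,\Delta,\eta\}.
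\label{eq:two-sided}
\end{equation}
If $\g\to\infty$ and $\eta\to0$, then both $\dAR/\eta$ and $\dSB/\eta$ converge to
\begin{equation}
c_{*}:=2^{-1/3}\max_{x\in\mathbb{R}}|\mathrm{Ai}(x)|=0.425\ldots,
\label{eq:cstar}
\end{equation}
where $\mathrm{Ai}$ is the Airy function.}

\medskip
In the resonant case $\omega_{\mathrm{a}}=\omega_{\mathrm{c}}=\omega$, and in the original units, this reads
$$
\sup_{n,\pm}\Bigl|E_{n}^{\pm}-\hbar\omega\Bigl(n+\frac12\Bigr)+\frac{\hbar\g^{2}}{\omega}\Bigr|
\sim\frac{c_{*}}{2}\,\hbar\omega\Bigl(\frac{\omega}{\g}\Bigr)^{2/3}
\qquad(\g\to\infty)
$$
for the energies $E_{n}^{\pm}$ of $H_{\mathrm{Rabi}}$. We may also let $\Delta$ vary with $\g$. Then [I] says that, as $\g\to\infty$, \textit{the Rabi model approaches broken SUSY in the operator norm if and only if $\Delta=o(\g^{2/3})$}.

\section{Phase Equation for Rabi Model}
\label{sec:phase}

In this section we reduce the eigenvalue problem to one real equation of first order.

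For real $\lambda$ and $\delta$, let $\psi(s)=\psi(s;\lambda,\delta)$, $s\ge0$, solve the \textit{phase equation}
\begin{equation}
\frac{d\psi}{ds}=\frac{2\lambda}{\cosh s}-2\g^{2}\cosh s-2\delta\cos\psi,\qquad\psi(0)=0.
\label{eq:phase}
\end{equation}
Using an improper integral, we define
$$
\Lambda(\lambda,\delta):=\lambda-\frac{\delta}{\pi}\int_{0}^{\infty}\cos\psi\,ds .
$$
The following statement is proved in \S\ref{sec:justification}.

\medskip
[II] \textit{The function $\Lambda$ is well defined and continuous. It satisfies
\begin{gather}
\frac{\partial\Lambda}{\partial\lambda}
=\frac12+\frac1\pi\int_{0}^{\infty}
\exp\Bigl(2\delta\int_{s}^{\infty}\sin\psi\,ds'\Bigr)\frac{ds}{\cosh s}>\frac12,
\label{eq:monotone}\\
|\Lambda(\lambda,\delta)-\Lambda(\lambda,-\delta)|\le\tfrac12.
\label{eq:half}
\end{gather}
For every $n\ge0$, the eigenvalue $\lambda_{n}(\delta)$ is the unique solution of}
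\begin{equation}
\Lambda(\lambda,\delta)=n+\tfrac12.
\label{eq:rule}
\end{equation}

Like Braak's solution \cite{Braak11} and the monodromy approach of Ref.\cite{CAQ16}, the rule (\ref{eq:rule}) starts from Bargmann's representation. The new step is to follow the argument of the eigenfunction along the imaginary axis, in the manner of Pr\"ufer's angle \cite{Prufer}. The rule carries the index $n$, and it covers the regular and the exceptional eigenvalues alike.

Eqs.(\ref{eq:monotone})--(\ref{eq:rule}) immediately give, for all $\g$, $\Delta$ and $n$,
\begin{equation}
\lambda_{n}^{\pm}<\lambda_{n+1}^{\mp},\qquad
\lambda_{n+1}^{\pm}-\lambda_{n}^{\pm}<2.
\label{eq:interlace}
\end{equation}
The non-strict form of the first inequality is proved in Ref.\cite{BL26} by another method.

\section{Estimates of Energy Levels}
\label{sec:levels}

The adiabatic approximation \cite{FKU96,Irish05} replaces $\lambda_{n}^{\pm}$ by $n+1/2\pm\Delta\Omega_{n}$, where
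$$
\Omega_{n}:=\langle e_{n}|P|e_{n}\rangle=(-1)^{n}e^{-2\g^{2}}L_{n}(4\g^{2})
$$
and $L_{n}$ is the Laguerre polynomial. In this section we estimate its error. The two potential wells of $\HAR$ cross at the height $\g^{2}$, which we call the \textit{barrier}.

\subsection{Whole Spectrum}

We prove the following in \S\ref{subsec:proof-III}.

\medskip
[III] \textit{Set $y_{n}:=\max\{1,(n+\frac12-\g^{2})\g^{-2/3}\}$. For all $\g>0$, $\Delta>0$ and $n\ge0$,}
\begin{equation}
\bigl|\lambda_{n}^{\pm}-n-\tfrac12\mp\Delta\Omega_{n}\bigr|
\le17\eta^{2}\,\frac{2+\ln y_{n}}{\sqrt{y_{n}}}\le34\eta^{2}.
\label{eq:adiabatic}
\end{equation}

For fixed $\g$ and $\Delta$, Fej\'er's formula \cite{Szego} turns this into the large-$n$ formula of Ref.\cite{BZ21}, with the remainder $O(n^{-1/2}\ln n)$ in place of $O(n^{-1/2+\epsilon})$. Near the barrier we have the classical Airy limit \cite{Szego},
\begin{equation}
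\g^{2/3}\Omega_{n}\to2^{-1/3}\mathrm{Ai}(-2^{2/3}y)
\quad\text{if $\g\to\infty$ and $(n+\tfrac12-\g^{2})\g^{-2/3}\to y$},
\label{eq:airy}
\end{equation}
which is the origin of the constant $c_{*}$.

We add a remark on Braak's conjecture. Let $B_{m}$ be the number of $j$ with $m\le\lambda_{j}^{\pm}-1/2<m+1$, for a fixed parity. In the form given in Ref.\cite{BL26}, the conjecture asks for $B_{m}\le2$ and $1\le B_{m}+B_{m+1}\le3$ for all $m\ge0$. It fails in general, but it holds for $m\ge\g^{2}+\Delta$ and for $\Delta\le1$ \cite{BL26}. If $\g\ge(3\Delta)^{3/2}$, then $\dAR<1$ by (\ref{eq:upper}). The number of levels below $m+1/2$ is then $m$ or $m+1$, so the conjecture holds for all $m$. Moreover, the inequality $B_{m}+B_{m+1}\ge1$ holds for all parameters. This follows from (\ref{eq:interlace}), because $\lambda_{0}^{-}\le1/2-\Delta\Omega_{0}$ and hence $\lambda_{0}^{+}<\lambda_{1}^{-}<5/2$.

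\subsection{Doublets below Barrier}

Well below the barrier $\Omega_{n}$ is exponentially small, and (\ref{eq:adiabatic}) does not resolve the splitting. There we have a bound on the relative error, proved in \S\ref{subsec:proof-IV}.

\medskip
[IV] \textit{For each $\Delta>0$ there are $C$ and $\g_{0}$ such that, for all $\g\ge\g_{0}$ and all $n$ with $n+1/2\le\g^{2}$, we have $\Omega_{n}>0$ and}
\begin{equation}
\Bigl|\frac{\lambda_{n}^{+}-\lambda_{n}^{-}}{2\Delta\Omega_{n}}-1\Bigr|
\le\frac{C\ln\g}{\g^{2}-n-\frac12+\g^{2/3}}.
\label{eq:tunnel}
\end{equation}

The right-hand side tends to zero uniformly in $n$. In particular, the gap above the ground state is $2\Delta e^{-2\g^{2}}(1+O(\g^{-2}\ln\g))$.

\section{Eigenstates and Time Evolution}
\label{sec:states}

In this section we show that the unitary operator in the definition of $\dAR$ can be taken close to the identity.

Let $\varphi_{n}^{\pm}$ be the normalized eigenstates of $H$ with parity $\pm1$. Let $e_{n}^{\pm}$ be the vector that corresponds to $e_{n}$ in the sector $\Pi=\pm1$. These are the Schr\"odinger-cat-like eigenstates of $\HAR$ \cite{H18}. We choose the phases so that $\langle e_{n}^{\pm}|\varphi_{n}^{\pm}\rangle\ge0$, and define a unitary operator by $W_{\g}e_{n}^{\pm}:=\varphi_{n}^{\pm}$. By (\ref{eq:dist}) it satisfies $\|W_{\g}^{*}HW_{\g}-\HAR\|=\dAR$. We prove the following in \S\ref{subsec:proof-V}.

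\medskip
[V] \textit{For each $\Delta>0$ there is $C$ such that, for all $\g\ge2$ and all real $t$,}
$$
\|W_{\g}-1\|\le C\frac{\ln\g}{\sqrt{\g}},\qquad
\|e^{-itH}-e^{-it\HAR}\|\le C(1+|t|)\frac{\ln\g}{\sqrt{\g}}.
$$

Thus the eigenstates converge uniformly in $n$, and the time evolution converges uniformly in the initial state. This happens although the perturbation $\Delta\sigma_{z}$ does not become small on any non-zero vector, as was pointed out in Ref.\cite{H11}.

\section{Conclusion}

We have shown that the passage of the Rabi model to broken SUSY takes place in the whole spectrum at once. The lowest doublets close exponentially fast. The doublets near the barrier close most slowly, and they fix the distance $c_{*}\Delta\g^{-2/3}(1+o(1))$. No other choice of supercharges or grading gives a smaller distance, and the convergence is lost unless $\Delta=o(\g^{2/3})$. We do not claim that the numerical constants in (\ref{eq:upper}), (\ref{eq:two-sided}) and (\ref{eq:adiabatic}), or the rate in [V], are optimal. The chiral decomposition of Ref.\cite{H11} has not been considered here.

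\appendix

\section{A Derivation of Quantization Rule}
\label{sec:justification}

In this appendix we prove [II].

\textit{Convergence}: Fix $n\ge0$. Throughout the appendices we use
\begin{gather*}
\nu:=n+\tfrac12,\qquad\alpha(s):=\arctan(\sinh s),\\
\Phi(s):=2\nu\alpha(s)-2\g^{2}\sinh s,\qquad
p(s):=\Phi'(s)=\frac{2\nu}{\cosh s}-2\g^{2}\cosh s.
\end{gather*}
The function $p$ is strictly decreasing on $[0,\infty)$. Let $w$ be a $C^{1}$-function with $w$ and $w'$ bounded, and let $J\subset[0,\infty)$ be a closed interval on which $p\ne0$. We write $e^{i\Phi}=(e^{i\Phi})'/(ip)$ and integrate by parts. Since $1/p$ is monotone and of one sign on $J$,
\begin{equation}
\Bigl|\int_{J}e^{i\Phi}w\,ds\Bigr|
\le2\|w\|_{\infty}\sup_{J}\frac{1}{|p|}+\|w'\|_{\infty}\int_{J}\frac{ds}{|p|}.
\label{eq:ibp}
\end{equation}
By (\ref{eq:phase}), the function $D:=\psi-\Phi$ satisfies
\begin{equation}
D(s)=2(\lambda-\nu)\alpha(s)-2\delta\int_{0}^{s}\cos\psi\,ds',\qquad
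|D'|\le2|\lambda-\nu|+2|\delta|.
\label{eq:D}
\end{equation}
Taking $w=e^{iD}$, we see that $\int_{s}^{\infty}e^{i\psi}ds'$ converges and is $O(e^{-s})$, locally uniformly in $(\lambda,\delta)$. So $\Lambda$ is well defined and continuous, and
\begin{equation}
\Lambda(\lambda,\delta)=\frac{\lambda}{2}+\frac{1}{2\pi}\lim_{s\to\infty}\bigl(\psi(s)+2\g^{2}\sinh s\bigr).
\label{eq:Lambda-limit}
\end{equation}

\textit{Proof of (\ref{eq:monotone}) and (\ref{eq:half})}: The derivative $\chi:=\partial\psi/\partial\lambda$ solves $\chi'=2/\cosh s+2\delta\chi\sin\psi$ with $\chi(0)=0$. Hence
$$
\chi(s)=2\int_{0}^{s}\exp\Bigl(2\delta\int_{u}^{s}\sin\psi\,ds'\Bigr)\frac{du}{\cosh u}.
$$
This converges locally uniformly in $\lambda$ as $s\to\infty$, so (\ref{eq:Lambda-limit}) gives (\ref{eq:monotone}). The functions $\psi(s;\lambda,-\delta)\pm\pi$ solve the same differential equation as $\psi(s;\lambda,\delta)$. Solutions cannot cross, so $|\psi(s;\lambda,\delta)-\psi(s;\lambda,-\delta)|<\pi$. This gives (\ref{eq:half}).

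\textit{Proof of (\ref{eq:rule})}: Let $\lambda$ be an eigenvalue of $K_{\delta}$, and put $x:=\lambda-1/2$. In Bargmann's representation, $a^{\dagger}=z$ and $a=d/dz$, its eigenvector is an entire function $f$ with
\begin{equation}
(z+\g)\bigl(f'(z)+\g f(z)\bigr)+\delta f(-z)=xf(z).
\label{eq:bargmann}
\end{equation}
Since $K_{\delta}$ is a real Jacobi matrix, we may assume $f(0)=1$ and $f(\bar z)=\overline{f(z)}$. The pair $(f(z),f(-z))$ solves a linear system whose matrix has norm at most $\g+C/|z|$ for $|z|\ge2\g$. Gronwall's inequality along rays gives $|f(z)|\le C(1+|z|)^{C}e^{\g|z|}$, after enlarging $C$. Therefore
$$
F(z):=e^{\g z}(\g-z)^{-x}f(z),\qquad\re z\le0,
$$
defined with the principal branch, is of exponential type and is polynomially bounded on the negative real axis.

Put $u(s):=f(i\g\sinh s)$. Since $1+i\sinh s=e^{i\alpha}\cosh s$, Eq.(\ref{eq:bargmann}) becomes
$$
u'=-i\g^{2}(\cosh s)u+ie^{-i\alpha}(xu-\delta\bar u),\qquad u(0)=1.
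$$
This equation is real-linear, so $u$ never vanishes. Write $u=Re^{i\phi}$ with $R>0$ and $\phi(0)=0$. Then
\begin{align*}
(\ln R)'&=x\tanh s-\delta\sin(2\phi+\alpha),\\
\phi'&=\frac{x}{\cosh s}-\g^{2}\cosh s-\delta\cos(2\phi+\alpha).
\end{align*}
As $\alpha'=1/\cosh s$, the function $2\phi+\alpha$ solves (\ref{eq:phase}), and so it equals $\psi$. Integrating both equations, we get
$$
F(i\g\sinh s)=\g^{-x}\exp\Bigl(2ix\alpha(s)-i\delta\int_{0}^{s}e^{-i\psi}ds'\Bigr).
$$
Thus $F$ has a finite non-zero limit at $+i\infty$, with argument $\pi(\Lambda(\lambda,\delta)-1/2)$. Its limit at $-i\infty$ is the complex conjugate.

We now use two classical theorems. A function of exponential type in a closed half-plane is bounded if it is bounded on the boundary and grows subexponentially on the perpendicular ray (Phragm\'en--Lindel\"of; Theorem 6.2.4 of Ref.\cite{Boas}). If a function is holomorphic and bounded in a closed sector and has limits along both boundary rays, then these limits agree (\S5.64 of Ref.\cite{Titchmarsh}). Hence the limit of $F$ is real, that is, $\Lambda(\lambda,\delta)-1/2\in\mathbb{Z}$.

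By (\ref{eq:weyl}), $\Lambda(\lambda_{n}(\delta),\delta)$ is continuous in $\delta$. It is therefore constant, and its value at $\delta=0$ is $n+1/2$. Uniqueness follows from (\ref{eq:monotone}).

\section{Proofs of Estimates}

\subsection{Proofs of [III] and (\ref{eq:airy})}
\label{subsec:proof-III}

The substitution $z=i\g\sinh s$ and the residue at $z=\g$ give
\begin{equation}
\frac1\pi\int_{0}^{\infty}\cos\Phi\,ds
=\frac{1}{2\pi i}\int_{-i\infty}^{i\infty}e^{-2\g z}\frac{(\g+z)^{n}}{(\g-z)^{n+1}}\,dz
=\Omega_{n}.
\label{eq:laguerre}
\end{equation}
Indeed, by Jordan's lemma the middle expression is the coefficient of $v^{n}$ in $e^{-2\g^{2}+2\g v}(2\g-v)^{n}$.

Set $\ell:=\g^{-2/3}y_{n}^{-1/4}$ and $\gamma:=2+\ln y_{n}$. We claim that, for every interval $J\subset[0,\infty)$,
\begin{equation}
\Bigl|\int_{J}e^{i\Phi}w\,ds\Bigr|\le6\ell\|w\|_{\infty}+\gamma\ell^{2}\|w'\|_{\infty}.
\label{eq:vdc}
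\end{equation}
We argue as for van der Corput's lemma. Define $s_{0}\ge0$ by $\cosh^{2}s_{0}=\max\{1,\nu/\g^{2}\}$, and put $u:=|s-s_{0}|$. Then
$$
|p(s)|\ge2\g^{2}\frac{|\cosh^{2}s-\cosh^{2}s_{0}|}{\cosh s}
\ge2\g^{2}|\cosh s-\cosh s_{0}|\ge\g^{2}u^{2}.
$$
If $y_{n}=1$, this shows that on the set $\{u\ge\ell\}$ the function $1/|p|$ is at most $\ell$ and has integral at most $2\ell^{2}$. If $y_{n}>1$, we also have
$$
|p(s)|=2\g^{2}\sinh u\,\frac{\sinh(s+s_{0})}{\cosh s}\ge2\g^{2}u\sinh s_{0}=\frac{2u}{\ell^{2}}.
$$
So again $1/|p|\le\ell$ on $\{u\ge\ell\}$. Using this bound for $u\le y_{n}\ell$ and the former one for $u\ge y_{n}\ell$, we find that the integral is at most $\ell^{2}(\ln y_{n}+2y_{n}^{-1/4})\le\gamma\ell^{2}$. The part of $J$ with $u\le\ell$ contributes at most $2\ell\|w\|_{\infty}$. Applying (\ref{eq:ibp}) to the two other parts gives (\ref{eq:vdc}).

Now take $\delta=\pm\Delta$ and $\lambda=\lambda_{n}(\delta)$, and put $\xi:=\Delta\ell$. By (\ref{eq:weyl}) and (\ref{eq:D}), $|D'|\le4\Delta$. So (\ref{eq:vdc}) with $w=e^{iD}$ gives
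$$
M:=\Delta\sup_{J}\Bigl|\int_{J}e^{i\psi}ds\Bigr|\le6\xi+4\gamma\xi^{2}.
$$
The rule (\ref{eq:rule}) says that $\lambda-\nu=(\delta/\pi)\int_{0}^{\infty}\cos\psi\,ds$. We have $\xi\le\eta$, and also $\gamma\xi^{2}\le2\eta^{2}$ because $(2+\ln y)/\sqrt y\le2$ for $y\ge1$. Hence
\begin{equation}
|\lambda_{n}^{\pm}-\nu|\le M/\pi\le(6\eta+8\eta^{2})/\pi.
\label{eq:first-order}
\end{equation}

Inserting the rule into (\ref{eq:D}), we get
$$
D(s)=2\delta\Bigl[\frac{\alpha(s)}{\pi}\int_{s}^{\infty}\cos\psi\,ds'
-\Bigl(1-\frac{\alpha(s)}{\pi}\Bigr)\int_{0}^{s}\cos\psi\,ds'\Bigr].
$$
Thus $|D|\le2M$ and $|e^{iD}-1|\le2\min\{1,M\}$. Moreover $\min\{1,M\}\le4\gamma\xi$. This is trivial for $\xi\ge1/4$, and for $\xi\le1/4$ it follows from $M\le(6+\gamma)\xi$ and $\gamma\ge2$. By (\ref{eq:laguerre}), and by (\ref{eq:vdc}) with $w=e^{iD}-1$,
$$
\pi|\lambda-\nu-\delta\Omega_{n}|
\le\Delta\Bigl|\int_{0}^{\infty}e^{i\Phi}(e^{iD}-1)\,ds\Bigr|
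\le48\gamma\xi^{2}+4\gamma\xi^{2}.
$$
Since $52/\pi<17$, this proves [III].

In the limit of (\ref{eq:airy}), $\Phi(\g^{-2/3}\sigma)\to2y\sigma-2\sigma^{3}/3$ locally uniformly in $\sigma$, and $\sigma_{0}:=\g^{2/3}s_{0}$ stays bounded. By (\ref{eq:ibp}), the range $\sigma\ge R>\sigma_{0}$ contributes at most $2(R-\sigma_{0})^{-2}$ to $\pi\g^{2/3}\Omega_{n}$. So $\g^{2/3}\Omega_{n}$ tends to $\pi^{-1}\int_{0}^{\infty}\cos(2\sigma^{3}/3-2y\sigma)\,d\sigma$, which is (\ref{eq:airy}).

If instead $(\nu-\g^{2})\g^{-2/3}\to+\infty$, then $\g^{2/3}\Omega_{n}\to0$ by (\ref{eq:vdc}). If it tends to $-\infty$, the same holds, because (\ref{eq:ibp}) gives $\pi|\Omega_{n}|\le1/(\g^{2}-\nu)$. The points $(\nu-\g^{2})\g^{-2/3}$ become dense in $\mathbb{R}$ as $\g\to\infty$. Passing to subsequences, we conclude that
\begin{equation}
\lim_{\g\to\infty}\g^{2/3}\sup_{n}|\Omega_{n}|=c_{*}.
\label{eq:sup-Omega}
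\end{equation}

\subsection{Proof of [I]}
\label{subsec:proof-I}

\textit{Proof of (\ref{eq:dist})}: List the eigenvalues of $H$ increasingly, with multiplicity, starting from index $0$. By (\ref{eq:interlace}), those with indices $2n$ and $2n+1$ are $\lambda_{n}^{+}$ and $\lambda_{n}^{-}$ in some order. The min-max principle then bounds $\dAR$ from below by the supremum in (\ref{eq:dist}), and $W_{\g}$ attains it.

Suppose that $H+B$ has broken SUSY. Its resolvent is compact. On each of its eigenspaces $Q_{1}$ is invertible and anticommutes with $N_{\mathrm{F}}$, so each multiplicity is even. Its eigenvalues with indices $2n$ and $2n+1$ therefore coincide, and the min-max principle gives $|\lambda_{n}^{+}-\lambda_{n}^{-}|\le2\|B\|$.

Conversely, let $H'$ act as $\mu_{n}:=(\lambda_{n}^{+}+\lambda_{n}^{-})/2$ on the span of $\varphi_{n}^{+},\varphi_{n}^{-}$, and take $E<\mu_{0}$. In this basis, let $Q_{1}$ and $Q_{2}$ act as $\sqrt{(\mu_{n}-E)/2}$ times the matrices $\sigma_{x}$ and $\sigma_{y}$, and let $N_{\mathrm{F}}=\Pi$. Then $H'$ has broken SUSY and $\|H'-H\|=\frac12\sup_{n}|\lambda_{n}^{+}-\lambda_{n}^{-}|$. We can take $E=0$ as soon as $\dAR<1/2$.

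\textit{Upper bounds and the limit}: The estimate (\ref{eq:upper}) follows from (\ref{eq:dist}) and (\ref{eq:first-order}). It gives $\dSB\le5\eta$ for $\eta\le1$. Also $\dSB\le\Delta$ by (\ref{eq:weyl}), and $\dSB\le1$ by (\ref{eq:interlace}). This proves the upper bound in (\ref{eq:two-sided}). By [III], both distances differ from $\Delta\sup_{n}|\Omega_{n}|$ by at most $34\eta^{2}$. So (\ref{eq:sup-Omega}) gives the limit (\ref{eq:cstar}).

\textit{Lower bound}: We use the trace
$$
Z(\beta):=\Tr(\Pi e^{-\beta H})=\sum_{n}\bigl(e^{-\beta\lambda_{n}^{+}}-e^{-\beta\lambda_{n}^{-}}\bigr),
\qquad\re\beta>0,
$$
an analogue of Witten's index. Exact series for such traces are given in Ref.\cite{RW22}; we need a bound up to the imaginary axis. The Dyson series reads
$$
e^{-\beta K_{\delta}}=\sum_{k\ge0}(-\beta\delta)^{k}\int T_{k}(u)\,du,\qquad
T_{k}(u):=e^{-\beta u_{0}K_{0}}Pe^{-\beta u_{1}K_{0}}\cdots Pe^{-\beta u_{k}K_{0}}.
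$$
The integral is over the simplex $u_{j}\ge0$, $\sum_{j}u_{j}=1$, with total measure $1/k!$. By H\"older's inequality the trace norm of $T_{k}$ is at most $\Tr e^{-(\re\beta)K_{0}}$, so we may take traces term by term. Only odd $k$ contribute to $Z$.

In Bargmann's representation $(Pf)(z)=f(-z)$, and
$$
(e^{-\beta K_{0}}f)(z)=e^{-\beta/2-\g(1-e^{-\beta})(z+\g)}f\bigl(e^{-\beta}(z+\g)-\g\bigr),
$$
as one checks on the eigenfunctions $(z+\g)^{m}e^{-\g z}$. For odd $k$ there are thus complex numbers $\kappa,\mu,z_{*}$ with
$$
(T_{k}f)(z)=\kappa\,e^{\mu(z-z_{*})}f\bigl(z_{*}-e^{-\beta}(z-z_{*})\bigr).
$$
Taking the trace in coherent states and putting $v=z-z_{*}$, we get
$$
\Tr T_{k}=\frac{\kappa}{\pi}\int_{\mathbb{C}}
e^{\mu v-(1+e^{-\beta})(\bar z_{*}v+|v|^{2})}\,d^{2}v=\frac{\kappa}{1+e^{-\beta}}.
$$
Since $(T_{k}f)(z_{*})=\kappa f(z_{*})$ for all $f$, the number $\bar\kappa$ is an eigenvalue of $T_{k}^{*}$. Hence $|\kappa|\le\|T_{k}\|\le e^{-\re\beta/2}$. For $k=1$ the trace is that of $Pe^{-\beta K_{0}}$, for which $z_{*}=-\g\tanh(\beta/2)$ and $\kappa=e^{-\beta/2-2\g^{2}\tanh(\beta/2)}$. Summing over odd $k\ge3$, we obtain
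\begin{equation}
\bigl|Z(\beta)\cosh(\beta/2)+\beta\Delta e^{-2\g^{2}\tanh(\beta/2)}\bigr|
\le\sinh(\Delta|\beta|)-\Delta|\beta|.
\label{eq:index}
\end{equation}

Set $\tau:=\min\{1,1/\Delta,\g^{-2/3}\}$. For $0\le t\le\tau$ we have
$$
0\le\g^{2}\bigl(2\tan(t/2)-t\bigr)\le0.1,\qquad
\sinh(\Delta t)-\Delta t\le0.18\,\Delta t.
$$
So (\ref{eq:index}) gives $\re[ie^{i\g^{2}t}Z(\epsilon+it)]\ge0.8\,\Delta t-o(1)$ as $\epsilon\downarrow0$, uniformly for these $t$. Fix once and for all a smooth function $h\ge0$ supported in $[1/2,1]$ with $\int h=1$, and let $\hat h(x):=\int h(u)e^{-iux}du$. Put $t=\tau u$, integrate against $h$, and let $\epsilon\downarrow0$. Since $\hat h$ decays rapidly, we get
$$
\Bigl|\sum_{n}\Bigl[\hat h\bigl(\tau(\lambda_{n}^{+}-\g^{2})\bigr)-\hat h\bigl(\tau(\lambda_{n}^{-}-\g^{2})\bigr)\Bigr]\Bigr|\ge0.4\,\Delta\tau.
$$
On the other hand, $\tau|\lambda_{n}^{\pm}-n-1/2|\le\tau\Delta\le1$ and $\tau\le1$. By the mean value theorem, the left-hand side is at most
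$$
C\,\dSB\sum_{n}\frac{\tau}{(1+\tau|n+\frac12-\g^{2}|)^{2}}\le C'\dSB,
$$
where $C$ and $C'$ depend only on $h$. Since $\Delta\tau=\min\{\Delta,1,\eta\}$, the lower bound in (\ref{eq:two-sided}) follows.

\subsection{Proof of [IV]}
\label{subsec:proof-IV}

Here $\Delta$ is fixed and $\g$ is large. Constants depend only on $\Delta$, unless we say otherwise.

If $\g^{2}-\g^{2/3}\le\nu\le\g^{2}$, then $\g^{2/3}\Omega_{n}$ is bounded below by a positive constant. This follows from (\ref{eq:airy}), since $\mathrm{Ai}>0$ on $[0,\infty)$. In this range [III] already gives (\ref{eq:tunnel}). We may therefore assume
$$
b:=\sqrt{\g^{2}-\nu}\ge\g^{1/3}.
$$
Put $\theta:=b^{-2}\ln\g$, which is uniformly small. We have to show that the relative error is $O(\theta)$.

\textit{Step 1: Reduction to a difference of phases.} We have $|p|\ge2b^{2}$ and $\int_{0}^{\infty}ds/|p|=\pi/(4\g b)$. By (\ref{eq:ibp}) and (\ref{eq:D}), $\sup_{J}|\int_{J}e^{i\psi}ds|=O(b^{-2})$ whenever $|\delta|\le\Delta$ and $|\lambda-\nu|\le\Delta$. Hence $\partial\Lambda/\partial\lambda=1+O(b^{-2})$ there, and both $\Omega_{n}$ and $\lambda_{n}^{\pm}-\nu$ are $O(b^{-2})$. From now on let
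$$
\lambda:=\lambda_{n}^{+},\qquad\epsilon:=\lambda-\nu=O(b^{-2}),\qquad
\Gamma:=\Lambda(\lambda,-\Delta)-\Lambda(\lambda,\Delta).
$$
By (\ref{eq:rule}), $\Gamma=\Lambda(\lambda_{n}^{+},-\Delta)-\Lambda(\lambda_{n}^{-},-\Delta)$. Therefore
\begin{equation}
\lambda_{n}^{+}-\lambda_{n}^{-}=(1+O(\theta))\,\Gamma.
\label{eq:Gamma}
\end{equation}

\textit{Step 2: A conserved quantity.} In the strip $|\re z|<\g$ we define, with principal branches,
$$
\zeta(z):=\ln\frac{\g+z}{\g-z},\qquad q(z):=e^{-2\g z+\nu\zeta(z)},\qquad m(z):=(\g^{2}-z^{2})^{-1/2},
$$
and consider the system
\begin{equation}
\frac{dY_{1}}{dz}=-\Delta mq^{-1}e^{-\epsilon\zeta}Y_{2},\qquad
\frac{dY_{2}}{dz}=\Delta mq\,e^{\epsilon\zeta}Y_{1}.
\label{eq:system}
\end{equation}
On $z=i\g\sinh s$ we have $m\,dz=i\,ds$ and $qe^{\epsilon\zeta}=e^{i(\Phi+2\epsilon\alpha)}$. Put
$$
w_{\pm}(s):=\exp\Bigl(\mp i\Delta\int_{0}^{s}e^{-i\psi(s';\lambda,\pm\Delta)}ds'\Bigr),\qquad A_{\pm}:=w_{\pm}(\infty).
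$$
By (\ref{eq:D}), $w_{\pm}'=\mp i\Delta e^{-i(\Phi+2\epsilon\alpha)}\bar w_{\pm}$. So $(w_{+},\bar w_{+})$ and $(w_{-},-\bar w_{-})$ solve (\ref{eq:system}) on the positive imaginary axis. Their Wronskian is constant, which gives $\re(A_{+}\bar A_{-})=1$. The argument of $A_{+}\bar A_{-}$ is $-\pi\Gamma$, and so $\tan\pi\Gamma=-\im(A_{+}\bar A_{-})$.

Let $Y$ be the holomorphic solution of (\ref{eq:system}) in the strip that continues
$$
\tfrac12\bar A_{-}(w_{+},\bar w_{+})+\tfrac12\bar A_{+}(w_{-},-\bar w_{-}).
$$
At $z=0$ we have $2\im(\bar Y_{1}Y_{2})=\im(A_{+}\bar A_{-})$. The coefficients of (\ref{eq:system}) are real on $(-\g,\g)$, so $\im(\bar Y_{1}Y_{2})$ is constant there. Hence
\begin{equation}
\tan\pi\Gamma=-2|Y_{1}(b)|^{2}\im\frac{Y_{2}(b)}{Y_{1}(b)}.
\label{eq:flux}
\end{equation}
Since $w_{\pm}(s)-A_{\pm}=O(e^{-s})$, we have $Y(it)=(1,0)+O(1/t)$ as $t\to\infty$. The coefficients are $O(1/t)$ on the segment from $it$ to $b+it$, so also
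\begin{equation}
Y(b+it)=(1,0)+O(1/t).
\label{eq:jost}
\end{equation}
The constants in (\ref{eq:jost}) and its derivation may depend on $\g$ and $n$.

\textit{Step 3: Estimates on the half-line $z=b+it$, $t\ge0$.} There $|q|$ decreases with $t$, $|m|\le\nu^{-1/2}$, and $q'/q=2\g(z^{2}-b^{2})/(\g^{2}-z^{2})$. Define
$$
k_{0}(t):=\Bigl|\frac{mq}{q'}\Bigr|=\frac{|\g^{2}-z^{2}|^{1/2}}{2\g t|2b+it|},\qquad
t_{0}:=\sqrt{\frac{\nu}{\g b}},\qquad k(t):=k_{0}(\max\{t,t_{0}\}).
$$
The function $\sqrt t\,k_{0}(t)$ decreases, because $|\g-z|/t$ and $|\g+z|^{1/2}/|2b+it|$ do. Hence $k$ is non-increasing and $\int_{t}^{\infty}k_{0}(t')\,dt'/t'\le2k_{0}(t)$.

We have $1/(2\g)\le t_{0}\le b$. Considering $b\ge\g/2$ and $b<\g/2$ separately, we also get $b\nu\ge\g/4$, and so $t_{0}\le4(\g-b)$. Thus $|\g^{2}-z^{2}|$ is comparable to $\nu$ at $t=t_{0}$, and $k(0)$ is comparable to $t_{0}\nu^{-1/2}=(\g b)^{-1/2}$. It follows that
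\begin{equation}
\int_{0}^{\infty}k|m|\,dt\le\frac{C}{\g b}+\int_{t_{0}}^{\infty}\frac{dt}{2\g t|2b+it|}=O(\theta).
\label{eq:km}
\end{equation}
For every $C^{1}$-function $v(t)$ we have
\begin{equation}
\Bigl|\int_{t}^{\infty}mqv\,dt'\Bigr|\le Ck(t)|q(b+it)|\sup_{t'>0}\bigl(|v(t')|+t'|v'(t')|\bigr).
\label{eq:line}
\end{equation}
For $t\ge t_{0}$, this follows by writing $mq=(mq/q')q'$ and integrating by parts, since the logarithmic derivative of $mq/q'$ has modulus at most $3/t$. For $t<t_{0}$, we bound the part over $[t,t_{0}]$ by $t_{0}\nu^{-1/2}|q(b+it)|\sup|v|$.

On the half-line $|\zeta|\le C\ln\g$ and $|\zeta'|\le2/t$. So the supremum in (\ref{eq:line}) is $O(\theta)$ for $v=e^{\epsilon\zeta}-1$. Put $r:=Y_{2}/(qY_{1})$. As long as $Y_{1}\ne0$ on $[t,\infty)$, Eqs.(\ref{eq:system}) and (\ref{eq:jost}) give
\begin{equation}
qr=-i\Delta\int_{t}^{\infty}mq\,(e^{\epsilon\zeta}+e^{-\epsilon\zeta}r^{2})\,dt',\qquad
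\ln Y_{1}=i\Delta\int_{t}^{\infty}me^{-\epsilon\zeta}r\,dt'.
\label{eq:riccati}
\end{equation}
Let $N(t):=\sup_{t'\ge t}|r|/k$. It is finite for large $t$, by (\ref{eq:jost}) and $k(t)\sim1/(2\g t)$. Since $|q|$ and $k$ are non-increasing, (\ref{eq:line}) and (\ref{eq:riccati}) imply
$$
N(t)\le C_{1}\Bigl(1+N(t)^{2}\int_{t}^{\infty}k|m|\,dt'\Bigr).
$$
Hence $N(t)<2C_{1}$ for large $t$. By (\ref{eq:km}), the continuous function $N$ cannot take the value $2C_{1}$ when $\theta$ is small. Also $Y_{1}$ cannot reach zero while $r$ stays bounded, because $Y$ itself would vanish. So $N<2C_{1}$ down to $t=0$. Inserting this into (\ref{eq:riccati}), we get
$$
Y_{1}(b)=1+O(\theta),\qquad
\frac{Y_{2}(b)}{Y_{1}(b)}=-i\Delta\int_{0}^{\infty}mq\,dt+O\Bigl(\frac{\theta q(b)}{\sqrt{\g b}}\Bigr).
$$
The integrand of the contour integral in (\ref{eq:laguerre}) is $mq$. Moving that contour to $\re z=b$ gives $\re\int_{0}^{\infty}mq\,dt=\pi\Omega_{n}$. So (\ref{eq:flux}) becomes
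\begin{equation}
\tan\pi\Gamma=2\pi\Delta\Omega_{n}(1+O(\theta))+O\bigl(\theta q(b)/\sqrt{\g b}\bigr).
\label{eq:tan}
\end{equation}

\textit{Step 4: A lower bound for $\Omega_{n}$.} We use the Liouville--Green theorem (Theorem 2.1 in Chapter 6 of Ref.\cite{Olver}). If $G>0$ is a $C^{2}$-function on a half-line, then $v''=Gv$ has a solution $G^{-1/4}e^{-\int\sqrt G}(1+\varrho)$ with
$$
|\varrho(x)|\le e^{V(x)/2}-1,\qquad V(x):=\int_{x}^{\infty}|G^{-1/4}(G^{-1/4})''|\,dx',
$$
provided that $V$ is finite.

Fix $n$, and regard $\Omega_{n}$ as a function of $x:=\ln X$, where $X:=4\g^{2}>4\nu$. Laguerre's equation takes the above form with $G=X(X-4\nu)/4=(2\g b)^{2}$. Direct differentiation gives $\frac{d}{dx}\ln q(b)=-2\g b$ and
$$
G^{-1/4}(G^{-1/4})''=\frac{2X^{2}(X^{2}/4+\nu^{2})}{(X(X-4\nu))^{5/2}}
\le\frac58\,\frac{X^{3/2}}{(X-4\nu)^{5/2}}.
$$
As $X/(X-4\nu)$ decreases, we get $V\le5\g/(32b^{3})\le5/32$, and so $|\varrho|<0.1$. The solutions that vanish at infinity form a one-dimensional space, and $\Omega_{n}\sim X^{n}e^{-X/2}/n!$ as $X\to\infty$. Comparing the two behaviors, we find
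$$
\Omega_{n}=\frac{\sqrt{2\pi}\,\nu^{\nu}e^{-\nu}}{n!}\cdot\frac{q(b)}{\sqrt{8\pi\g b}}\,(1+\varrho).
$$
The first factor is positive, and it tends to $1$ as $n\to\infty$ by Stirling's formula. Hence $\Omega_{n}>0$ and $q(b)/\sqrt{\g b}\le C\Omega_{n}$.

Now (\ref{eq:tan}) reads $\tan\pi\Gamma=2\pi\Delta\Omega_{n}(1+O(\theta))$. Since $|\Gamma|\le1/2$ and $\Omega_{n}=O(\theta)$, we get $\Gamma=2\Delta\Omega_{n}(1+O(\theta))$. Together with (\ref{eq:Gamma}), this proves [IV].

\subsection{Proof of [V]}
\label{subsec:proof-V}

We work in one parity sector, with $\delta=\pm\Delta$. Theorem 1.1 of Ref.\cite{HS14} gives an absolute constant $C$ such that the Jacobi polynomials satisfy
\begin{multline*}
\Bigl[\frac{n!\,\Gamma(n+k+\beta+1)}{\Gamma(n+k+1)\Gamma(n+\beta+1)}\Bigr]^{1/2}
\Bigl(\frac{1-x}{2}\Bigr)^{k/2}\Bigl(\frac{1+x}{2}\Bigr)^{\beta/2}|P_{n}^{(k,\beta)}(x)|\\
\le C\bigl[(1-x^{2})(2n+k+\beta+1)\bigr]^{-1/4}
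\end{multline*}
for all $n,k,\beta\ge0$ and $|x|<1$, where $\Gamma$ now denotes Euler's function. Put $x=1-2X/\beta$ with $X=4\g^{2}$, and let $\beta\to\infty$. For integer $k$ the left-hand side tends to
$$
\sqrt{\frac{n!}{(n+k)!}}\,X^{k/2}e^{-X/2}|L_{n}^{(k)}(X)|
=|\langle n+k|e^{2\g(a^{\dagger}-a)}|n\rangle|=|\langle e_{n+k}|P|e_{n}\rangle|.
$$
So every matrix element of $P$ in the basis $\{e_{n}\}$ has modulus at most $C/\sqrt{\g}$.

Let $P(s):=e^{isK_{0}}Pe^{-isK_{0}}$ and $A(t):=\int_{0}^{t}P(s)\,ds$ for $0\le t\le2\pi$, with integrals taken in the strong sense. Expand the indicator function of $[0,t]$ in a Fourier series on $[0,2\pi]$. Its $k$th coefficient has modulus at most $1/(1+|k|)$. The operator $\int_{0}^{2\pi}e^{iks}P(s)\,ds$ has only one non-zero diagonal, so its norm is $O(\g^{-1/2})$. The part of the series with $|k|>\g$ has $L^{2}$-norm, and hence $L^{1}$-norm, $O(\g^{-1/2})$. Since $\|P(s)\|=1$, we get $\|A(t)\|=O(\g^{-1/2}\ln\g)$.

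We now integrate by parts as in Ref.\cite{BFGY22}. The unitary operator $U(t):=e^{itK_{0}}e^{-itK_{\delta}}$ solves $U'=-i\delta P(t)U$, so
$$
U(t)-1=-i\delta A(t)U(t)+\delta^{2}\int_{0}^{t}A(s)P(s)U(s)\,ds.
$$
This proves the bound on the time evolution for $0\le t\le2\pi$. The group property extends it to all $t$.

Finally, let $W$ be the restriction of $W_{\g}$ to our sector. Since $\|W^{*}K_{\delta}W-K_{0}\|\le\dAR$, we have $\|e^{-itK_{\delta}}W-We^{-itK_{0}}\|\le|t|\,\dAR$. With (\ref{eq:upper}) and the bound just proved, this gives
$$
\varepsilon:=\sup_{0\le t\le2\pi}\|e^{itK_{0}}We^{-itK_{0}}-W\|=O(\g^{-1/2}\ln\g).
$$
The average of $e^{itK_{0}}We^{-itK_{0}}$ over $[0,2\pi]$ is the diagonal part $W_{0}$ of $W$. Hence $\|W-W_{0}\|\le\varepsilon$. The entries of $W_{0}$ are non-negative and $\|We_{n}\|=1$, so they lie in $[1-\varepsilon,1]$. Therefore $\|W-1\|\le2\varepsilon$, which completes the proof.

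\begin{thebibliography}{99}
\small

\bibitem{Witten} E. Witten, Nucl. Phys. B \textbf{188}, 513 (1981).

\bibitem{Yoshihara} F. Yoshihara \textit{et al}., Nat. Phys. \textbf{13}, 44 (2017).

\bibitem{Cai} M.-L. Cai \textit{et al}., Nat. Commun. \textbf{13}, 3412 (2022).

\bibitem{H11} M. Hirokawa, \textit{On the coupling-strength growth of the Rabi model in the light of SUSYQM}, arXiv:1101.1770.

\bibitem{H15} M. Hirokawa, Quantum Stud.: Math. Found. \textbf{2}, 379 (2015).

\bibitem{HMS17} M. Hirokawa, J. S. M{\o}ller, and I. Sasaki, J. Phys. A \textbf{50}, 184003 (2017).

\bibitem{H18} M. Hirokawa, arXiv:1809.06561.

\bibitem{DM20} T. N. Dam and J. S. M{\o}ller, Commun. Math. Phys. \textbf{374}, 1389 (2020).

\bibitem{HHL25} M. Hirokawa, F. Hiroshima, and D. Lee, \textit{Strong-coupling asymptotics for anisotropic Rabi model}, arXiv:2510.20201.

\bibitem{H26} M. Hirokawa, arXiv:2605.23413.

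\bibitem{RW24} C. Reyes-Bustos and M. Wakayama, \textit{Zeta limits for the spectrum of quantum Rabi models}, J. Math. Phys. \textbf{65} (2024).

\bibitem{HS25} F. Hiroshima and T. Shirai, \textit{Spectral zeta function and ground state of quantum Rabi model}, J. Funct. Anal. (2025).

\bibitem{BZ21} A. Boutet de Monvel and L. Zielinski, \textit{Oscillatory behavior of large eigenvalues in quantum Rabi models}, Int. Math. Res. Not. (2021), arXiv:1711.03366.

\bibitem{FKU96} I. D. Feranchuk, L. I. Komarov, and A. P. Ulyanenkov, J. Phys. A \textbf{29}, 4035 (1996).

\bibitem{Irish05} E. K. Irish, J. Gea-Banacloche, I. Martin, and K. C. Schwab, Phys. Rev. B \textbf{72}, 195410 (2005).

\bibitem{BL26} M. T. Batchelor and Z.-M. Li, \textit{Spectral rigidity beyond Braak's conjecture in the quantum Rabi model}, arXiv:2611.38075.

\bibitem{Braak11} D. Braak, Phys. Rev. Lett. \textbf{107}, 100401 (2011).

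\bibitem{CAQ16} B. Carneiro da Cunha, M. C. de Almeida, and A. R. de Queiroz, J. Phys. A \textbf{49}, 194002 (2016).

\bibitem{Prufer} H. Pr\"ufer, Math. Ann. \textbf{95}, 499 (1926).

\bibitem{Szego} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed. (AMS, 1975), \S8.22.

\bibitem{Boas} R. P. Boas, \textit{Entire Functions} (Academic Press, 1954).

\bibitem{Titchmarsh} E. C. Titchmarsh, \textit{The Theory of Functions}, 2nd ed. (Oxford University Press, 1939).

\bibitem{RW22} C. Reyes-Bustos and M. Wakayama, Adv. Theor. Math. Phys. \textbf{26}, 1347 (2022).

\bibitem{Olver} F. W. J. Olver, \textit{Asymptotics and Special Functions} (Academic Press, 1974).

\bibitem{HS14} U. Haagerup and H. Schlichtkrull, \textit{Inequalities for Jacobi polynomials}, Ramanujan J. \textbf{33}, 227 (2014).

\bibitem{BFGY22} D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum \textbf{6}, 737 (2022).

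\end{thebibliography}

\end{document}
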